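\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{poc}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand*{\G}{\mathcal{G}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Reach}{Reach}

\title{The optimal defect for two-colouring planar graphs\\ of large maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Up to what maximum degree can every planar graph be split into two induced subgraphs of maximum degree at most $k$? A theorem of Lov\'asz gives $2k+1$ for arbitrary graphs, and Corr\^ea, Havet and Sereni conjectured in 2009 that planarity allows $2k+2$ once $k$ is large. We prove their conjecture, and show that the true answer is $(4-o(1))k$. The same holds on every fixed surface.
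\end{abstract}

\section{Introduction}

If we colour a planar graph with only two colours, how many neighbours of its own colour must some vertex accept? A colouring has \textit{defect} $k$ if each colour class induces a subgraph of maximum degree at most $k$; see \cite{Wood} for a survey. With three colours a constant defect is enough. Cowen, Cowen and Woodall \cite{CCW} showed that planar graphs are $3$-colourable with defect $2$, and bounded defect is also attainable on any fixed surface \cite{Arch} and in $K_{3,t}$-minor-free graphs \cite{OOW}. With two colours the defect is bounded for planar graphs of girth at least five (see \cite{HS}), but not for all planar graphs \cite{CCW}. So we look for a bound in terms of the maximum degree.

Let $f(k)$ be the largest $\Delta$ such that every planar graph of maximum degree at most $\Delta$ has a $2$-colouring with defect $k$. The decomposition theorem of Lov\'asz \cite{Lov} gives $f(k)\ge 2k+1$, without using planarity. Cowen, Goddard and Jesurum \cite{CGJ} asked about Brooks-type improvements of that theorem. In response, Corr\^ea, Havet and Sereni \cite{CHS} showed that $2$-colourability with defect $k\ge1$ is already NP-complete at maximum degree $2k+2$, and that for $k\in\{1,2\}$ this remains so for planar graphs. They expected large $k$ to behave differently.

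\begin{conjecture}[\cite{CHS}]\label{conj:CHS}
For all sufficiently large $k$ we have $f(k)\ge 2k+2$.
\end{conjecture}

Kostochka posed the problem again in 2014 \cite[Section 8.4.1]{IML}, and we know of no earlier improvement on the bound of Lov\'asz for the class of all planar graphs. We prove Conjecture~\ref{conj:CHS}, and find that planarity is worth much more than one extra unit of degree: asymptotically, it doubles the threshold.

\begin{theorem}\label{thm:summary}
The function $f$ has the following properties.
\begin{enumerate}
\item $f(k)\ge(4-o(1))k$ as $k\to\infty$.
\item $f(k)\le 4k+2$ for every $k\ge1$.
\item Both bounds remain true if planar graphs are replaced by the graphs embeddable in a fixed surface, or by the graphs with no $K_{3,t}$ minor for a fixed $t\ge3$.
\end{enumerate}
\end{theorem}

Equivalently, the best defect that two colours guarantee for planar graphs of maximum degree $\Delta$ is $(\frac14+o(1))\Delta$. The second part of the theorem comes from the simple graph in Figure~\ref{fig:chain}.

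\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick]
\foreach \i in {0,1,2,3}{
  \foreach \h in {-0.5,-0.25,0,0.25,0.5}{
    \draw (2.4*\i,0) -- (2.4*\i+1.2,\h) -- (2.4*\i+2.4,0);
    \filldraw[fill=white] (2.4*\i+1.2,\h) circle (0.06);}}
\draw[orange] (0,0) .. controls (0.8,1.4) and (4.0,1.4) .. (4.8,0);
\draw[orange] (0,0) .. controls (0.6,2.0) and (6.4,2.0) .. (7.2,0);
\draw[orange] (0,0) .. controls (0.4,2.6) and (8.8,2.6) .. (9.6,0);
\foreach \i in {0,1,2,3,4}{
  \filldraw (2.4*\i,0) circle (0.08);
  \node[anchor=north] at (2.4*\i,-0.2) {$x_{\i}$};}
\end{tikzpicture}
\caption{The graph of Proposition~\ref{prop:example} for $k=2$.}
\label{fig:chain}
\end{figure}

The proof of the first part starts from the following observation. Suppose that a vertex of small degree has just two neighbours of large degree. If these agree in colour, it can avoid them both; otherwise it burdens one of them, and we may choose which. It can therefore be replaced by an edge of an auxiliary multigraph, as in work on colouring squares of planar graphs \cite{HHMR}. We show that whole clusters of vertices of large degree can be replaced by weighted edges of the same kind, and we repeat this until no constraint is left. The main difficulty is that the two weights of an edge may grow more and more unequal under repetition. We overcome this by proving that a cluster attached much more heavily to one vertex than to the other is cheap for the former.

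Section~\ref{sec:upper} contains the colouring argument and Section~\ref{sec:lower} the construction. We deduce Theorem~\ref{thm:summary} in Section~\ref{sec:end}.

\section{An asymptotically sharp upper bound for the defect}\label{sec:upper}

Fix $t\ge3$, and let $\G$ be the class of finite graphs with no $K_{3,t}$ minor. All constants may depend on $t$. Our main result is as follows.

\begin{theorem}\label{thm:main}
For every $\delta>0$ and all sufficiently large $\Delta$, every graph in $\G$ of maximum degree at most $\Delta$ has a $2$-colouring with defect at most $(\frac14+\delta)\Delta$.
\end{theorem}

We write $N^r[Y]$ for the set of vertices at distance at most $r$ from $Y$. The diameter of a set of vertices is measured in the ambient graph.

\subsection{Sparsity}

We need two standard results, both valid for any class excluding a fixed minor. The first goes back to Klein, Plotkin and Rao \cite{KPR}; see \cite{AGGNT} for this formulation.

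\begin{theorem}[\cite{KPR,AGGNT}]\label{thm:padded}
For all $r\ge1$ and $\eta>0$ there is an integer $R$ such that every $G\in\G$ has a random vertex partition into sets of diameter at most $R$ in which, for each vertex $y$, the ball $N^r[y]$ lies in a single part with probability at least $1-\eta$.
\end{theorem}

Given $Y\subseteq V(G)$, fix an outcome in which this event holds for at least $(1-\eta)\abs Y$ vertices $y\in Y$, and group these vertices by their parts. The groups have diameter at most $R$, are pairwise at distance more than $r$, and cover at least $(1-\eta)\abs Y$ vertices of $Y$. We always use Theorem~\ref{thm:padded} in this form.

The second result bounds the weak colouring numbers of Kierstead and Yang \cite{KY}. Given a linear order on $V(G)$, let $\Reach_r(y)$ be the set of vertices $z$ for which some path of length at most $r$ from $y$ to $z$ has $z$ as its least vertex.

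\begin{theorem}[\cite{KY,HOQRS}]\label{thm:wcol}
For every $r\ge1$ there is an integer $b_r$ such that every $G\in\G$ has a linear order with $\abs{\Reach_r(y)}\le b_r$ for all $y$.
\end{theorem}

We draw three consequences. The first is a familiar type of count in defective colouring (compare \cite{OOW}).

\begin{lemma}\label{lem:count}
There is an integer $d$ such that every $G\in\G$ has at most $d\abs{V(G)}$ edges and, for every $H\subseteq V(G)$, at most $d\abs H$ vertices outside $H$ have three or more neighbours in $H$.
\end{lemma}

\begin{proof}
Take the order of Theorem~\ref{thm:wcol} for $r=2$, and put $d=b_2+tb_2^2$. Each vertex has at most $b_2$ smaller neighbours, which gives the first assertion. Suppose that $z\notin H$ has neighbours $h_1<h_2<h_3$ in $H$. If $z<h_3$ then $z\in\Reach_2(h_3)$, and there are at most $b_2\abs H$ such vertices $z$. Otherwise $h_1,h_2\in\Reach_2(h_3)$. There are at most $b_2^2\abs H$ triples with this property, and each has fewer than $t$ common neighbours.
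\end{proof}

The second is a variation on uniform quasi-wideness (see \cite{NO}). It will be important that it needs no bound on the degrees.

\begin{lemma}\label{lem:scatter}
For all $r\ge1$ and $0<\eta<1$ there is $s_0$ with the following property. For every $G\in\G$ and $Y\subseteq V(G)$ there are an integer $1\le s\le s_0$, a vertex set $T$ with $\abs T\le\eta\abs Y/s$, and subsets of $Y\setminus T$ of size at most $s$ which are pairwise at distance more than $r$ in $G-T$ and cover at least $(1-3\eta)\abs Y$ vertices.
\end{lemma}

\begin{proof}
Take $R$ from Theorem~\ref{thm:padded}, put $b=b_R$ and $\lambda=\lceil b^2/\eta\rceil$, and order $G$ as in Theorem~\ref{thm:wcol} for radius $R$. Let $n(z)$ be the number of $y\in Y$ with $z\in\Reach_R(y)$, so that $\sum_z n(z)\le b\abs Y$. For some integer $0\le i<\lambda$, the set $I=\{z:\lambda^i<n(z)\le\lambda^{i+1}\}$ therefore satisfies $\sum_{z\in I}n(z)\le\eta\abs Y$. Put $s=b\lambda^i$ and $T=\{z:n(z)>\lambda^{i+1}\}$. Then $s\le s_0\coloneqq b\lambda^\lambda$ and
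\[\abs T\le b\abs Y/\lambda^{i+1}\le\eta\abs Y/s.\]

Let $Y^*$ consist of those $y\in Y\setminus T$ for which $\Reach_R(y)$ avoids $I$. We have $\abs{Y^*}\ge(1-2\eta)\abs Y$. Apply Theorem~\ref{thm:padded} to $Y^*$ in $G-T$; only the sizes of the resulting groups need checking. Fix $y$ in a group. Any $y'$ in the same group is joined to $y$ by a path of length at most $R$ in $G-T$. The least vertex $z$ of this path lies in $\Reach_R(y)\cap\Reach_R(y')$, and not in $T\cup I$, so $n(z)\le\lambda^i$. Hence there are at most $b\lambda^i=s$ choices for $y'$.
\end{proof}

When the degrees are bounded, we can instead find one group with a small boundary.

\begin{lemma}\label{lem:boundary}
For all $r\ge1$, $D\ge2$ and $0<\eta<1$ there is an integer $\Lambda=\Lambda(r,D,\eta)$ with the following property. Let $G\in\G$ have maximum degree at most $D$, and let $F\subseteq Y\subseteq V(G)$ with $Y\ne\varnothing$ and $\abs F\le\abs Y/\Lambda$. Then some non-empty $P\subseteq Y$ of diameter at most $\Lambda$ satisfies
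\[N^r[P]\cap F=\varnothing\qquad\text{and}\qquad\abs{(Y\cap N^r[P])\setminus P}\le\eta\abs P.\]
\end{lemma}

\begin{proof}
Every ball of radius $r$ has at most $m=D^{r+1}$ vertices. Apply Theorem~\ref{thm:padded} to $Y$ with parameters $r$ and $\eta/(4m)$, obtaining $R$ and groups $P_i$, and put $\Lambda=4mD^{R+1}$. Each group has at most $D^{R+1}$ vertices, and each vertex lies in $N^r[P_i]$ for at most $m$ values of $i$. So the groups violating the first condition cover at most $mD^{R+1}\abs F\le\abs Y/4$ vertices. The sets $(Y\cap N^r[P_i])\setminus P_i$ consist of vertices in no group, so their sizes sum to at most $\eta\abs Y/4$. Thus the groups violating the second condition also cover at most $\abs Y/4$ vertices. As the groups cover at least $3\abs Y/4$ vertices in all, one of them satisfies both conditions.
\end{proof}

\subsection{Sharing the cost of a cut}

Fix an integer $L\ge4$, and put $\eps=1/L$ and $\kappa=(1+\eps)/4$, so that $\kappa>\eps$. The constant $\frac14$ enters through the inequality
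\begin{equation}\label{eq:quarter}
(1+\eps-\tau)\Bigl(1-\frac\kappa\tau\Bigr)\le\kappa\qquad\text{for all }\tau>0,
\end{equation}
which rearranges to $(\tau-\frac{1+\eps}2)^2\ge0$. Let $\Delta>0$; none of the constants below depends on $\Delta$.

A \textit{network} is a loopless multigraph whose underlying simple graph is in $\G$, with the following data on its edges, which we call \textit{links}. At each of its ends $x$, a link $e$ has a \textit{weight} $w(x,e)>0$ and a \textit{cost} $c(x,e)$ with $0\le c(x,e)\le w(x,e)$. We require that $w(x)\coloneqq\sum_{e\ni x}w(x,e)\le\Delta$ for every vertex $x$.

A vertex set $U$ \textit{cuts} a link if it contains exactly one of its ends. A \textit{sharing} for $U$ gives the two ends of each cut link $e=xy$ non-negative shares with $\theta(x,e)+\theta(y,e)=1$. A vertex $x$ then \textit{pays} $\sum_e\theta(x,e)c(x,e)$, summed over the cut links at $x$.

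Our first lemma says that any set has a cheap cut close by.

\begin{lemma}\label{lem:grow}
For every vertex set $A$ in a network there are a set $U$ with $A\subseteq U\subseteq N^L[A]$ and a sharing for $U$ in which every vertex $x$ pays at most $\kappa w(x)$, and all shares of vertices in $A$ are zero.
\end{lemma}

\begin{proof}
We grow $U$ together with a function $p\colon U\to(0,1]$, starting with $U=A$ and $p\equiv1$. Suppose that some $y\notin U$ satisfies
\begin{equation}\label{eq:absorb}
\sum_{e=xy,\ x\in U}p(x)\,w(y,e)>\kappa w(y).
\end{equation}
Let $\tau$ be the largest value of $p$ on a neighbour of $y$ in $U$. The links from $y$ to $U$ have total weight more than $(\kappa/\tau)w(y)$ at $y$. In particular $\tau>\kappa>\eps$. Add $y$ to $U$ with $p(y)=\tau-\eps$, and repeat for as long as possible. By induction, each $x\in U$ is within distance $(1-p(x))/\eps\le L$ of $A$.

For the final set $U$ and each link $e=xy$ with $x\in U$ and $y\notin U$, put $\theta(y,e)=p(x)$ and $\theta(x,e)=1-p(x)$. Vertices of $A$ get zero shares. A vertex $y\notin U$ pays at most $\kappa w(y)$, since \eqref{eq:absorb} fails. Finally, let $y\in U\setminus A$, with $\tau$ as it was when $y$ was added. The cut links at $y$ have total weight at most $(1-\kappa/\tau)w(y)$ there, and $y$ has share $1+\eps-\tau$ in each. By \eqref{eq:quarter}, it pays at most $\kappa w(y)$.
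\end{proof}

The next lemma is the heart of the proof. If very unequal links have a discount at their heavy ends, then a small set can be separated from a large one with a strictly better discount.

\begin{lemma}\label{lem:discount}
For all $\kappa<\gamma\le1$ and $M\ge0$ there is $M'$ with the following property. Consider a network in which $c(y,e)\le\gamma w(y,e)$ whenever $e=xy$ and $w(y,e)\ge Mw(x,e)$. Let $X$ and $Y$ be vertex sets with $\abs Y\ge M'\abs X$. Then there are a set $U\subseteq N^L[Y]\setminus X$ with
\[\abs{Y\setminus U}\le(\gamma-\eps/2)\abs Y\]
and a sharing for $U$ in which every vertex $x$ pays at most $\kappa w(x)+\eps\Delta$.
\end{lemma}

\begin{proof}
Call the network $\mathcal N$. Choose $\eta>0$ with $(6+2M/\eps)\eta\le\eps/2$. Apply Lemma~\ref{lem:scatter} to $Y$ with $r=2L$, and put $M'=s_0/\eta$, so that $\abs X\le\eta\abs Y/s$. Add $X$ to $T$ and remove it from the groups. We now have $X\subseteq T$ and $s\abs T\le2\eta\abs Y$, and groups $Y_i$ of size at most $s$ which cover at least $(1-4\eta)\abs Y$ vertices. Let $C_i$ be the set of vertices within distance $L$ of $Y_i$ in $\mathcal N-T$. The sets $C_i$ are pairwise disjoint.

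Call a link $e=xy$ with $x\in T$ and $y\notin T$ \textit{flat} if $w(y,e)<Mw(x,e)$. The weights of the flat links at their ends outside $T$ sum to at most $M\Delta\abs T$. Discard every $i$ for which the flat links have total weight more than $\eps\Delta$ at the vertices of $C_i$. We discard at most $M\abs T/\eps$ groups, so the remaining ones cover at least $(1-4\eta-2M\eta/\eps)\abs Y$ vertices.

Put $q=1+\eps-\gamma\in(0,1)$. For $x\in T$, let $w_i(x)$ be the total weight at $x$ of the links from $x$ to $C_i$. Consider the following linear program, over the remaining indices:
\[\text{maximise }\sum_iz_i\abs{Y_i}\quad\text{subject to}\quad 0\le z_i\le1\ \text{ for all }i,\qquad\sum_iz_iw_i(x)\le q\,w(x)\ \text{ for all }x\in T.\]
The point $z\equiv q$ is feasible, since the $C_i$ are disjoint. An optimal extreme point has at most $\abs T$ non-integer coordinates. Let $I$ be the set of its coordinates equal to $1$, and put $C=\bigcup_{i\in I}C_i$. Then
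\[\sum_{i\in I}\abs{Y_i}\ge q(1-4\eta-2M\eta/\eps)\abs Y-s\abs T\ge(q-\eps/2)\abs Y,\]
and for each $x\in T$ the links from $x$ to $C$ have total weight at most $q\,w(x)$ at $x$.

Apply Lemma~\ref{lem:grow} in $\mathcal N-T$ to the set of its vertices outside $C$, and let $U$ be the complement in $\mathcal N-T$ of the resulting set. Then $\bigcup_{i\in I}Y_i\subseteq U\subseteq C$. Hence $U\subseteq N^L[Y]\setminus X$ and $\abs{Y\setminus U}\le(1-q+\eps/2)\abs Y=(\gamma-\eps/2)\abs Y$.

On the cut links avoiding $T$, use the sharing from Lemma~\ref{lem:grow}. Every other cut link $e$ joins some $x\in T$ to some $y\in U$; give $y$ the share $\kappa/\gamma$. By \eqref{eq:quarter}, a vertex $x\in T$ pays at most $(1-\kappa/\gamma)q\,w(x)\le\kappa w(x)$. Now let $y\notin T$. For its links avoiding $T$, it pays at most $\kappa$ times their total weight at $y$. For each link $e$ to $T$ which is not flat, it pays at most $(\kappa/\gamma)\gamma w(y,e)=\kappa w(y,e)$. For the flat links it pays at most $\eps\Delta$ in all.
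\end{proof}

We now choose the costs so that this improvement can be iterated. Put $\gamma_j=1-j\eps/2$, and let $J$ be least with $\gamma_J\le\kappa$. Let $M_0=0$. For $0\le j<J$, choose $M_{j+1}>\max\{M_j,1\}$ at least as large as the constant $M'$ which Lemma~\ref{lem:discount} gives for $\gamma_j$ and $M_j$. For $a,b>0$ define
\[g(a,b)=\gamma_j\,a,\qquad\text{where $j\le J$ is largest with $a\ge M_jb$.}\]
From now on, each link $e=xy$ has cost $c(y,e)=g(w(y,e),w(x,e))$ at $y$, and similarly at $x$. The hypothesis of Lemma~\ref{lem:discount} then holds for every pair $(\gamma_j,M_j)$ with $j<J$.

Call the two colours red and blue, and put $\rho=2L+2$.

\begin{lemma}\label{lem:piece}
Let $X$ and $Y$ be vertex sets in a network whose weights are all at most $S$. Put $Q=N^\rho[X\cup Y]$, let $\alpha$ be a colour, and choose one of the following requirements, where the second is allowed only if $X$ and $Y$ are non-empty.
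\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{req:a} Every vertex of $X\cup Y$ has colour $\alpha$.
\item\label{req:b} Every vertex of $X$ has colour $\alpha$, and at most $g(\abs Y,\abs X)$ vertices of $Y$ do.
\end{enumerate}
Then there are a colouring which meets this requirement and is red outside $Q$, and an assignment of each bichromatic link to one of its ends in $Q$, such that the links assigned to any $x\in Q$ have total cost at most $\kappa w(x)+\eps\Delta+S\abs Q$ at $x$.
\end{lemma}

\begin{proof}
We first find the colouring together with a sharing of its bichromatic links. If $\alpha$ is red, colour everything red. If $\alpha$ is blue, apply Lemma~\ref{lem:grow} to the complement of $Q$, and colour the resulting set red and the rest blue; the red vertices are at distance at least $\rho+1-L=L+3$ from $X\cup Y$. In both cases all of $N^{L+2}[X\cup Y]$ has colour $\alpha$. So \ref{req:a} holds, and no bichromatic link meets $N^{L+1}[X\cup Y]$.

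For \ref{req:b}, let $j\le J$ be largest with $\abs Y\ge M_j\abs X$. If $j=0$, the same colouring works. Otherwise apply Lemma~\ref{lem:discount} with $\gamma_{j-1}$ and $M_{j-1}$, and switch the colour of the resulting set $U\subseteq N^L[Y]\setminus X$. At most $\gamma_j\abs Y$ vertices of $Y$ keep colour $\alpha$. The new bichromatic links are those cut by $U$, and we share them as in Lemma~\ref{lem:discount}. Their ends lie in $N^{L+1}[Y]\subseteq Q$, and so paid nothing before.

For either requirement, each $x\in Q$ now pays at most $\kappa w(x)+\eps\Delta$, and vertices outside $Q$ have zero shares. The sharings with these two properties form a polytope, with one variable in $[0,1]$ for each bichromatic link inside $Q$, and $\abs Q$ further inequalities. As in the rounding argument of Beck and Fiala \cite{BF}, we pass to an extreme point, where at most $\abs Q$ links have non-integer shares. Assigning these links arbitrarily adds at most $S\abs Q$ to any payment.
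\end{proof}

\subsection{Replacing clusters by links}

With $d$ from Lemma~\ref{lem:count} and $\Lambda$ from Lemma~\ref{lem:boundary}, define in turn
\[r=2\rho+1,\quad D=\Bigl\lceil\frac{M_J}{\eps}\Bigr\rceil,\quad\Lambda_1=\Lambda(r,D,\eps),\quad\eta=\frac{\eps}{2\Lambda_1},\quad\Lambda_2=\Lambda(r,D,\eta),\quad S=D^{\Lambda_2+r+1}.\]
We assume that $\Delta$ is large in terms of $d$, $\eps$ and these constants.

An \textit{instance} consists of a network, a set of \textit{arcs} (ordered pairs of distinct vertices), and a vertex set $Z$, subject to the four conditions below. An arc records that its tail would like its head to have the other colour. We write $a(x)$ for the number of arcs with tail $x$. Distances and neighbourhoods refer to links only.
\begin{enumerate}[label=\textup{(I\arabic*)}]
\item\label{I1} The simple graph underlying the links and arcs together is in $\G$.
\item\label{I2} Every vertex satisfies $w(x)+a(x)\le\Delta$.
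\item\label{I3} Both weights of any link are at most $S$, and each is less than $M_J$ times the other.
\item\label{I4} No vertex of $N^\rho[Z]$ is an end of an arc.
\end{enumerate}
A \textit{solution} is a red--blue colouring in which $Z$ is red, together with an assignment of each bichromatic link to one of its ends. The \textit{load} of $x$ is the number of monochromatic arcs with tail $x$, plus the total cost at $x$ of the links assigned to $x$.

A \textit{bundle} is the set of all links between two adjacent vertices of the network. It is \textit{small} if its total weight at each end is at most $\eps\Delta$, and \textit{large} otherwise. Let $H$ be the set of tails of arcs, and let $W$ consist of $H$ and all ends of small bundles. The \textit{budget} of $x$ is
\[\beta(x)=\kappa w(x)+(\kappa+\eps)a(x)+\bigl(2+\mathbf 1_H(x)+4d\,\mathbf 1_W(x)\bigr)\eps\Delta.\]

\begin{proposition}\label{prop:instance}
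Every instance has a solution in which no load exceeds the corresponding budget.
\end{proposition}

\begin{proof}
Take a counterexample with as few arcs as possible and, subject to this, as few links as possible. It has an arc, since otherwise we could colour everything red. Let $Y$ be the set of heads of arcs. We first show that $W$ is much smaller than $Y$.

\begin{claim}\label{clm:few}
We have $\abs W\le2\abs H$ and $\abs H\le4d\abs Y/(\eps\Delta)$.
\end{claim}

\begin{poc}
Deleting arcs or whole bundles gives an instance, and increases no budget.

Suppose that some $x\in W\setminus H$ is an end of at most $4d$ small bundles, and delete them. Then $x$ leaves $W$, so its budget drops by at least $4d\eps\Delta$. By minimality the new instance has a solution within its budgets. Restore the deleted links, assigning the bichromatic ones to $x$. This raises the load of $x$ by at most $4d\eps\Delta$ and changes no other load, a contradiction. Hence in the graph on $W$ whose edges are the small bundles, each vertex outside $H$ has degree more than $4d$. By Lemma~\ref{lem:count} we get $4d\abs{W\setminus H}\le2d\abs W$, and so $\abs W\le2\abs H$.

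Similarly, suppose that some $x\in H$ has $a(x)\le\eps\Delta$. Deleting the arcs with tail $x$ lowers its budget by at least $\eps\Delta$, and restoring them raises its load by at most $\eps\Delta$. This is again a contradiction. So there are at least $\eps\Delta\abs H$ arcs, while by Lemma~\ref{lem:count} there are at most $2d(\abs H+\abs Y)$. The second bound follows, as $\eps\Delta\ge4d$.
\end{poc}

Next we locate the cluster to be replaced.

\begin{claim}\label{clm:cluster}
There is a non-empty $P\subseteq Y$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{c:i} $N^r[P]$ has at most $S$ vertices, avoids $H$, and receives arcs from at most two vertices;
\item\label{c:ii} every vertex sends at most $\eps$ times as many arcs to $N^r[P]\setminus P$ as it sends to $P$.
\end{enumerate}
\end{claim}

\begin{poc}
Let $B\in\G$ be the graph, on the same vertex set, whose edges are the large bundles. By \ref{I3}, a large bundle has weight more than $\eps\Delta/M_J$ at both ends, so $B$ has maximum degree at most $D$. For $y\in Y$, let $B_y$ be the ball of radius $\Lambda_2+r$ about $y$ in $B$. Any ball of this radius has at most $S$ vertices. Call $y$ \textit{bad} if $B_y$ meets $W$ or receives arcs from at least three vertices.

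At most $S\abs W$ of the balls meet $W$. Among the balls of the other bad vertices, take a maximal disjoint family. Contracting its members and applying Lemma~\ref{lem:count}, which \ref{I1} allows, shows that it has at most $d\abs H$ members. Each member meets $B_y$ for at most $S^2$ vertices $y$. By Claim~\ref{clm:few}, the number of bad vertices is therefore at most $(2S+dS^2)\abs H\le\abs Y/\Lambda_2$, since $\Delta$ is large.

Lemma~\ref{lem:boundary}, applied in $B$, now gives a non-empty $P_1\subseteq Y$ which has diameter at most $\Lambda_2$ in $B$, contains no bad vertex, and satisfies
\[\abs{Y_1\setminus P_1}\le\eta\abs{P_1},\qquad\text{where }Y_1=Y\cap N_B^r[P_1].\]
For $y\in P_1$ we have $N_B^r[P_1]\subseteq B_y$. So this set avoids $W$, and all bundles meeting it are large. It follows that every $P\subseteq P_1$ satisfies both $N^r[P]=N_B^r[P]$ and \ref{c:i}.

Any vertex sends at most $\eta\abs{P_1}$ arcs to $N^r[P_1]\setminus P_1$. Hence $P=P_1$ satisfies \ref{c:ii}, unless some vertex $v$ sends an arc to $N^r[P_1]$ but sends fewer than $\eta\abs{P_1}/\eps$ arcs to $P_1$. In that case, let $F$ consist of $Y_1\setminus P_1$ and the heads in $P_1$ of arcs from $v$. Then
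\[\abs F\le2\eta\abs{P_1}/\eps\le\abs{Y_1}/\Lambda_1.\]
Apply Lemma~\ref{lem:boundary} in $B$ to $Y_1$ and $F$, with $\eps$ in place of $\eta$, and call the resulting set $P$. As $P$ avoids $F$, it lies in $P_1$. Thus $Y\cap N^r[P]\subseteq Y_1\setminus F$, and at most $\eps\abs P$ vertices of this set lie outside $P$. No vertex of this set receives an arc from $v$. By \ref{c:i} for $P_1$, each therefore receives exactly one arc, and these arcs have a common tail. This gives \ref{c:ii}.
\end{poc}

Put $Q=N^\rho[P]$, which avoids $Z$ by \ref{I4}. Let $Q_1,\dots,Q_m$ be the vertex sets of the components of the network induced on $Q$, and note that $Q_i=N^\rho[P\cap Q_i]$. Let $u$ and $v$ be the vertices sending arcs to $N^r[P]$. Write $P_i^u$ and $P_i^v$ for the sets of heads of their arcs in $P\cap Q_i$, so that $P_i^u\cup P_i^v=P\cap Q_i$. (If there is only one such vertex $u$, take each $P_i^v$ to be empty and ignore $v$.) Call $i$ \textit{balanced} if each of $\abs{P_i^u}$ and $\abs{P_i^v}$ is less than $M_J$ times the other. Both sets are then non-empty.

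We make three changes to the instance.
\begin{itemize}
\item Delete the vertices of $Q$, all links meeting $Q$, and all arcs with head in $N^r[P]$.
\item For each balanced $i$, add a link $e_i=uv$ with $w(u,e_i)=\abs{P_i^u}$ and $w(v,e_i)=\abs{P_i^v}$.
\item Replace $Z$ by $Z'=Z\cup(N^{\rho+1}[P]\setminus Q)$.
\end{itemize}
Here and below, neighbourhoods of $P$ are taken in the original network.

\begin{claim}\label{clm:valid}
The result is an instance.
\end{claim}

\begin{poc}
If $i$ is balanced, then $Q_i$ is connected and receives arcs from both $u$ and $v$, so contracting it into $u$ produces the edge $uv$. The new underlying graph is thus a minor of the old one, which gives \ref{I1}. The weight added at $u$ is at most the number of arcs it loses, and likewise for $v$, which gives \ref{I2}. Condition \ref{I3} holds because $\abs P\le S$ and links are added only for balanced $i$.

For \ref{I4}, suppose that the new network has a path of length at most $\rho$ from some $z\in Z'$ to an end of a surviving arc. Stop it at the first vertex $x$ which is $u$, $v$, or an end of a surviving arc. The shortened path uses only old links, and $x$ is an end of an old arc, so $z\notin Z$. Hence $z\in N^{\rho+1}[P]$ and $x\in N^r[P]$. But $N^r[P]$ contains no vertex of $H$ and no head of a surviving arc.
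\end{poc}

The new instance has fewer arcs, so it has a solution within its budgets $\beta'$. We extend this solution to the original instance. Every link leaving some $Q_i$ ends in $Z'$, which is red. We may therefore treat the sets $Q_i$ separately, using Lemma~\ref{lem:piece} in the original network to colour $Q_i$ and to assign the bichromatic links meeting it.

If one of $P_i^u$ and $P_i^v$ is empty, or if $u$ and $v$ have the same colour, use requirement \ref{req:a} to ensure that no arc into $P\cap Q_i$ is monochromatic.

Otherwise $u$ and $v$ have different colours. By symmetry, assume that $e_i$ is assigned to $u$ if $i$ is balanced, and that $\abs{P_i^u}\ge M_J\abs{P_i^v}$ if it is not. Use requirement \ref{req:b} with $P_i^v$ and $P_i^u$ in the roles of $X$ and $Y$, and with $\alpha$ the colour of $u$. No arc from $v$ to $P\cap Q_i$ is monochromatic, and at most $g(\abs{P_i^u},\abs{P_i^v})$ arcs from $u$ to $P\cap Q_i$ are. If $i$ is balanced, this number is $c(u,e_i)$, which is already counted in the load of $u$. If not, it is $\gamma_J\abs{P_i^u}\le\kappa\abs{P_i^u}$.

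It remains to check the budgets. A vertex $x\in Q$ is not a tail, so its load is at most $\kappa w(x)+\eps\Delta+S^2\le\beta(x)$, as $\Delta$ is large. Neither $H$ nor $W$ gains a vertex in the new instance, because links were deleted only in whole bundles and added only between vertices of $H$. So a vertex $x\notin Q\cup\{u,v\}$, whose load is unchanged by the extension, has load at most $\beta'(x)\le\beta(x)$.

Finally, suppose that $u$ sends $n$ arcs to $P$, of which $n'$ go to sets $Q_i$ with $i$ balanced. Then
\[\beta(u)-\beta'(u)\ge(\kappa+\eps)n-\kappa n'=\kappa(n-n')+\eps n.\]
On passing back to the original instance, the balanced indices do not increase the load of $u$, and the other indices add at most $\kappa(n-n')$. The arcs to $N^r[P]\setminus P$ add at most $\eps n$, by Claim~\ref{clm:cluster}\ref{c:ii}. So $u$ is within its budget, and the same argument applies to $v$. This contradicts the choice of the instance.
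\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The constant $d$ depends only on $t$, so we may choose $L$ with $(4d+5)\eps\le\delta$. Let $G\in\G$ have maximum degree at most $\Delta$. Form an instance on $V(G)$ with no links, with $Z=\varnothing$, and with both arcs $(x,y)$ and $(y,x)$ for each edge $xy$. In any solution, the load of a vertex is its number of neighbours of the same colour. By Proposition~\ref{prop:instance}, some colouring has defect at most
\[(\kappa+\eps)\Delta+(4d+3)\eps\Delta\le\bigl(\tfrac14+\delta\bigr)\Delta.\qedhere\]
\end{proof}

\section{A construction matching the bound}\label{sec:lower}

To see that $\frac14$ cannot be lowered, we chain together copies of $K_{2,2k+1}$. This is a standard device for forcing two vertices to have the same colour, and we include the short argument for completeness.

\begin{proposition}\label{prop:example}
For every $k\ge1$ there is a triangle-free planar graph of maximum degree $4k+3$ which has no $2$-colouring with defect $k$.
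\end{proposition}

\begin{proof}
Take vertices $x_0,\dots,x_{k+2}$. For each $0\le i\le k+1$, add $2k+1$ vertices adjacent to exactly $x_i$ and $x_{i+1}$. Then join $x_0$ to each of $x_2,\dots,x_{k+2}$. Drawing the graph as in Figure~\ref{fig:chain} shows that it is planar. It has no triangle, and its maximum degree is $2(2k+1)+1=4k+3$.

Consider a $2$-colouring with defect $k$. If $x_i$ and $x_{i+1}$ had different colours, one of them would share its colour with at least $k+1$ of their common neighbours. So all the $x_i$ have the same colour. But then $x_0$ has $k+1$ neighbours of its own colour, a contradiction.
\end{proof}

\section{Combining the bounds}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:summary}]
Planar graphs have no $K_{3,3}$ minor and, by Euler's formula, graphs embeddable in a surface of Euler genus $h$ have no $K_{3,2h+3}$ minor. Thus each class in the statement contains the planar graphs and is contained in $\G$ for some $t$.

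Fix $\delta>0$. For large $k$, Theorem~\ref{thm:main} applies with $\Delta=\lfloor k/(\frac14+\delta)\rfloor$, and shows that every graph in the class with maximum degree at most $\Delta$ has a $2$-colouring with defect $k$. As $\delta$ is arbitrary, the threshold is at least $(4-o(1))k$. By Proposition~\ref{prop:example}, it is at most $4k+2$.
\end{proof}

The constants in our proof are very large, and two quantitative questions remain. We do not know the order of growth of $4k+2-f(k)$. Nor do we know the least $k_0$ such that $f(k)\ge2k+2$ for all $k\ge k_0$; the results of \cite{CHS} show that $k_0\ge3$.

\end{document}
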